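\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\db}{\overline\partial}
\newcommand{\Mb}{\overline{\mathcal M}}

\begin{document}

\title[Gluing profiles and weights]{Gluing Profiles and Weights for the\\ Polyfolds of Gromov--Witten Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hofer, Wysocki and Zehnder made the space of stable curves in a closed symplectic manifold into a polyfold, using the gluing profile $e^{1/r}-e$ and weights below $2\pi$. We determine all gluing profiles and all sequences of weights for which their charts define a polyfold, and all those for which the Cauchy--Riemann section is Fredholm. The slowest growth compatible with the Fredholm property is that of $r^{-2}-1$, and the Gromov--Witten invariants do not depend on the profile. The logarithmic profile gives a polyfold exactly when consecutive weights differ by at least $4\pi$, but it never gives a Fredholm section. We show that for non-integrable $J$ this is not a defect of the function spaces. In a smooth family of $J$-holomorphic curves acquiring a node, the holomorphic gluing parameter vanishes to infinite order unless the Nijenhuis tensor vanishes on the two branches.
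\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper finds the exact range of the polyfold description of Gromov--Witten theory due to Hofer, Wysocki and Zehnder \cite{HWZ}. Their main theorem is proved for one gluing profile, $e^{1/r}-e$, and for weights below $2\pi$. They remark that other profiles could be used, but the underlying estimates in \cite{HWZsc} are written for this one. The same choice arises in other approaches. Fukaya, Oh, Ohta and Ono obtain smoothness from exponential decay in the neck length $T$ \cite{FOOO1}, and in \cite{FOOO2} they replace the coordinate $e^{i\theta}/T$ at an interior node by $e^{i\theta}/\log T$. Castellano \cite{C} obtains $C^1$ structures from a root of the holomorphic gluing parameter. Swaminathan \cite{Sw} avoids the choice by working relative to the space of domains. That the holomorphic parameter itself is unsuitable for non-integrable $J$ is asserted by Hofer \cite{H} and described as likely in the introduction of \cite{FOOO1}. We know of no earlier proof of this, and of no earlier classification of the profiles.

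We proceed in three steps. Explicit coordinate changes in genus zero give necessary conditions on the profile. We then prove all the required sc-smoothness statements under these conditions alone. The idea of splitting the gluing maps into cut-offs, shifts and averages is taken from \cite{HWZsc}. The topological and elliptic parts of \cite{HWZ} involve no derivative in the gluing parameter, and we quote them. Finally, we compute a logarithmic term in the behaviour of $J$-holomorphic necks, which shows that the restriction on the profile is intrinsic.

\subsection{The Space $Z$ of Stable Curves}
Fix a closed symplectic manifold $(Q,\omega)$ of dimension $2n>0$ and a number $\delta_0\in(0,2\pi)$. A map on a noded Riemann surface is of {\bf class $(k,\delta)$} if it is $H^k_{\rm loc}$ away from the nodes and satisfies the following at each nodal point. In holomorphic polar coordinates $(s,t)\in\R^+\times\R/\mathbb Z$, and in a chart centered at the image of the point, its derivatives of order at most $k$ lie in $e^{-\delta s}L^2$. As in \cite{HWZ}, $Z$ is the space of isomorphism classes of stable maps of class $(3,\delta_0)$, which need not be pseudoholomorphic.

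A {\bf sequence of weights} is a strictly increasing sequence $\delta=(\delta_m)_{m\ge0}$ starting at $\delta_0$. We do not assume it to be bounded. A {\bf gluing profile} is a diffeomorphism $\varphi:(0,1]\to[0,\infty)$. It assigns to a gluing parameter $a=|a|e^{-2\pi i\vartheta}\neq0$ the length and the {\bf holomorphic gluing parameter}
$$R=\varphi(|a|),\qquad \tau=\tau(a)=e^{-2\pi(R+i\vartheta)},$$
and we put $\tau(0)=0$. The node is replaced by the neck
$$Z_a=Z(\tau)=\{(x_+,x_-)\in\C^2\mid x_+x_-=\tau,\ |x_\pm|\le1\}.$$
The charts of \cite[\S3.1]{HWZ} are the good uniformizing families
\begin{equation}\label{chart}
q=(a,v,\eta)\longmapsto (S_a,j(a,v),M_a,D_a,u_q),\qquad u_q=\oplus_a\exp_u\eta .
\end{equation}
Here $a$ collects the gluing parameters, $v$ deforms the complex structure, and the center $u$ is of class $(m+3,\delta_m)$ for all $m$. The section $\eta$ of $u^*TQ$ satisfies $\pi_a\eta=\eta$ for the splicing projection $\pi_a$ recalled in Section \ref{gluings}. Level $m$ consists of the sections of class $(m+3,\delta_m)$, with matching values at the nodes. These families make sense for every pair $(\varphi,\delta)$. We use only gluing parameters so small that $R>4$.

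\begin{definition}
The pair $(\varphi,\delta)$ is {\bf admissible} if the maps $(a,\eta)\mapsto\pi_a\eta$ and all transition germs between the families \eqref{chart} are sc-smooth.
\end{definition}

Admissibility is governed by the function
$$\kappa(r)=-\frac1{r\varphi'(r)}>0 .$$
The radial vector field on the punctured disk which lengthens the neck at unit speed is $a\mapsto-\kappa(|a|)a$. Our main result is proved in Section \ref{structures}.

\begin{theorem}\label{main}
The pair $(\varphi,\delta)$ is admissible if and only if $\kappa$ extends to a smooth even function on $[-1,1]$ and the number $\lambda=\kappa(0)$ satisfies one of the following conditions.
\begin{itemize}
\item[(A)] $\lambda=0$.
\item[(B)] $\lambda>0$, the number $2\pi/\lambda$ is an odd integer, and $\delta_{m+1}-\delta_m\ge2\lambda$ for all $m\ge0$.
\end{itemize}
In both cases the families \eqref{chart} define a natural polyfold structure on $Z$, whose level $m$ consists of the stable curves of class $(m+3,\delta_m)$.
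\end{theorem}

For the exponential profile $\kappa(r)=re^{-1/r}$. Thus \cite[Theorem 1.7]{HWZ} is an instance of (A), and its hypothesis $\delta_m<2\pi$ can be dropped.

\subsection{The Bundle $W$ and Fredholm Theory}
Fix a compatible almost complex structure $J$. The fiber of the bundle $W\to Z$ of \cite[\S1.2]{HWZ} over a map $u$ consists of the $(0,1)$-forms along $u$ of class $(2,\delta_0)$. The bi-level $(m,k)$, where $k\le m+1$, consists of the forms of class $(k+2,\delta_k)$ over level $m$. The next theorem is proved in Sections \ref{bundle} and \ref{fredholm}.

\begin{theorem}\label{fred}
Let $(\varphi,\delta)$ be admissible. Then $W\to Z$ is a strong polyfold bundle. The section $\db_J$, the evaluation maps, and the forgetful maps to the classical Deligne--Mumford spaces are sc-smooth. The section $\db_J$ is Fredholm if and only if $\delta_m<2\pi$ for all $m$, which forces {\rm(A)}. It is then component-proper and naturally oriented. On curves of genus $g$ in the class $A$ with $k$ marked points, its index is $2c_1(A)+(2n-6)(1-g)+2k$.
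\end{theorem}

For $\varphi=r^{-p}-1$ we have $\kappa=r^p/p$, and for $\varphi=-\frac1{2\pi}\log r$ we have $\kappa=2\pi$. In case (A) we have $\kappa\le Cr^2$. This gives the following corollary.

\begin{corollary}
The profile $r^{-p}-1$, $p>0$, yields a polyfold if and only if $p$ is an even integer. Every profile which yields a Fredholm section satisfies $\varphi(r)\ge c(r^{-2}-1)$ for some $c>0$. The logarithmic profile yields a polyfold if and only if $\delta_{m+1}-\delta_m\ge4\pi$ for all $m$.
\end{corollary}

\subsection{The GW-invariants}
In the Fredholm case, integration over the perturbed solution sets defines Gromov--Witten invariants as in \cite[Theorem 1.12]{HWZ}. For the exponential profile, Schmaltz \cite{Sch} showed that they do not depend on the weights. In Section \ref{invariants} we prove the following complement.

\begin{theorem}\label{GW}
Let $\delta_m<2\pi$ for all $m$. All profiles satisfying {\rm(A)} give the same Gromov--Witten invariants.
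\end{theorem}

\subsection{Pseudoholomorphic Necks}
One may hope to rescue the logarithmic profile by changing the function spaces. The last theorem, proved in Section \ref{necks}, rules this out for non-integrable $J$. It refers to no function space and holds in every almost complex manifold $(Q,J)$. We write
$$N_J(X,Y)=[JX,JY]-J[JX,Y]-J[X,JY]-[X,Y].$$

\begin{definition}
A {\bf degeneration of class $C^k$} consists of a $C^k$ function $\tau:[0,1)\to\C$ with $\tau(0)=0$ and of $J$-holomorphic maps $u_\sigma:Z(\tau(\sigma))\to Q$ with two properties. The map $(\sigma,x_+,x_-)\mapsto u_\sigma(x_+,x_-)$ is continuous. For each $\rho\in(0,1)$, the restrictions of $u_\sigma$ to the circles $|x_\pm|=\rho$ are, for small $\sigma$, $C^k$ functions of $\sigma$ with values in $C^2(S^1,Q)$. We denote by $V_\pm$ the derivatives of the two branches of $u_0$ at the node, taken along the real axes.
\end{definition}

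\begin{theorem}\label{flat}
In a degeneration of class $C^k$, $1\le k<\infty$, with $N_J(V_+,V_-)\ne0$, we have $\tau(\sigma)=o(\sigma^k)$. In a smooth degeneration of this kind, $\tau$ therefore vanishes to infinite order.
\end{theorem}

\begin{corollary}\label{nogo}
{\rm(1)} Suppose that the plumbing charts of a profile $\varphi$ are smoothly compatible on $\Mb_{0,6}$. Suppose also that there is a smooth degeneration with $N_J(V_+,V_-)\neq0$ whose gluing parameter $a(\sigma)$ is smooth and has $a'(0)\ne0$. Then $\varphi$ satisfies {\rm(A)}.

{\rm(2)} Let $J$ be any non-integrable tame almost complex structure on $\C P^2$. Then the space of stable $J$-holomorphic conics with four marked points has no $C^1$ structure with both of the following properties: the forgetful map to the classical $\Mb_{0,4}$ is a submersion, and away from the nodes the maps depend in a $C^1$ manner on the parameters, in the $C^2$ topology.
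\end{corollary}

The failure in (2) occurs at pairs of lines, which are regular stable maps. For integrable $J$, by contrast, the regular stable maps form a complex orbifold \cite{RRS}. We do not decide whether, for integrable $J$, some other function spaces give a polyfold Fredholm description with the logarithmic profile.

\section{Recollections and Technical Results}

\subsection{Gluing Profiles}
Suppose that $\kappa$ is smooth and even. If $\lambda=0$ we call every $\mu>0$ a {\bf rate}. If $\lambda>0$ the only rate is $\mu=\lambda$.

\begin{lemma}\label{profile}
Let $\kappa$ be smooth and even.
\begin{itemize}
\item[(1)] For every rate $\mu$ and every $l\ge1$ we have $|D_a^lR|+|D_a^l\vartheta|\le Ce^{l\mu R}$.
\item[(2)] If $\lambda=0$, then $\tau(a)$ is smooth. If $\lambda>0$, then $|\varphi'|\asymp e^{\lambda R}$ and $|\tau|\asymp|a|^{2\pi/\lambda}$, and $\tau(a)$ is smooth exactly when $2\pi/\lambda$ is an odd integer.
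\item[(3)] The solution $a'$ of $\tau(a')=e^c\tau(a)$ is a smooth function of $(c,a)$ near $\C\times\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\lambda>0$. Integration of $\varphi'=-1/(r\kappa)$ gives $\varphi=-\lambda^{-1}\log r+g(r)$ with $g$ smooth and even. Hence $g(|a|)$ is smooth in $a$, and $r\asymp e^{-\lambda R}$. The derivatives in (1) are $O(r^{-l})$, and
$$\tau=|a|^{2\pi/\lambda-1}a\,e^{-2\pi g(|a|)}.$$
This proves (1) and (2) in this case.

Let $\lambda=0$ and put $\rho(r)=r\kappa(r)$, so that $dr/dR=-\rho$. Then $\frac d{dR}\log\rho=-\rho'(r)$ tends to $0$ as $R\to\infty$. Consequently $1/\rho\le C_\epsilon e^{\epsilon R}$ for every $\epsilon>0$, and the same holds for $1/r=\kappa/\rho$. By induction, $\varphi^{(j)}=f_j/\rho^j$ with $f_j$ smooth on $[0,1]$. Since $D^l_a|a|$ and $D_a^l\vartheta$ are $O(r^{-l})$, we obtain (1). It follows that every derivative of $\tau$ is $O(e^{-\pi R})$, which is $O(r^N)$ for all $N$. Thus $\tau$ is smooth.

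For (3), $a'$ is obtained from $a$ by rotating through the angle ${\rm Im}\,c$ and following the smooth vector field $-\kappa(|a|)a$ for the time $-{\rm Re}\,c/2\pi$.
\end{proof}

\subsection{Deligne--Mumford type Spaces}
We quote the universal property of the Deligne--Mumford families only in its classical form, that is, in the parameters $\tau$; see \cite[\S2.1]{HWZ} and \cite{RS}.

\medskip\noindent{\bf (DM)} {\it Let $S_{\tau,v}$ and $S'_{\tau',v'}$ be the domains of two good uniformizing families, and let $\Sigma'$ be the set of stabilizing points of the second. Let $\phi_0:S'_{\tau_0',v_0'}\to S_{\tau_0,v_0}$ be an isomorphism of marked noded surfaces. For $w=(\tau,v,\Theta)$ near $w_0=(\tau_0,v_0,\phi_0(\Sigma'))$ there are a unique smooth germ $w\mapsto(\tau',v')$ and a unique family of isomorphisms $\phi_w:S'_{\tau',v'}\to S_{\tau,v}$ which extends $\phi_0$, maps $\Sigma'$ to $\Theta$, and is smooth in $w$ and in the point away from the nodes.}
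\medskip

In the next lemma, $\tau$ and $\tau'$ denote the parameters at two nodes which correspond under $\phi_0$, and the branches are labelled accordingly.

\begin{lemma}\label{normal}
There are $\rho>0$, smooth functions $c_\pm(w)$, and smooth functions $A_\pm(w,x)$, holomorphic in $|x|<\rho$ and zero at $x=0$, such that on $\{|x'_\pm|<\rho\}$
\begin{equation}\label{neckmap}
x_\pm\circ\phi_w=x'_\pm\exp\bigl(c_\pm+A_\pm(x'_\pm)-A_\mp(x'_\mp)\bigr),\qquad \tau=e^{c_++c_-}\tau'.
\end{equation}
\end{lemma}

\begin{proof}
Take $\rho$ small and $w$ near $w_0$. The images of the circles $|x'_\pm|=\rho$ are close to their images under $\phi_0$. Hence they wind once around the neck, and $\phi_w$ maps the region between the circles onto the part of the neck between the images. In particular, $\tau=0$ if and only if $\tau'=0$. On the circle $|x_\pm'|=\rho$ the function $f_\pm=\log(x_\pm\circ\phi_w/x'_\pm)$ is single valued and smooth in $w$. Define $c_\pm+A_\pm$ to be its Cauchy integral.

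If $\tau'=0$, then \eqref{neckmap} holds on each of the two disks. If $\tau'\ne0$, then $f_\pm$ extend holomorphically over the annulus, and $f_++f_-$ is a constant logarithm of $\tau/\tau'$. The negative powers of $x'_+$ in the Laurent series of $f_+$ are therefore the positive powers of $x'_-$ in that of $-f_-$, and their sum is $-A_-$. The same holds with the signs interchanged, and the constant terms give the formula for $\tau$.
\end{proof}

\begin{proposition}\label{DMnec}
Suppose that the transition maps between the good uniformizing families of $\Mb_{0,6}$ are smooth in $(a,v)$. Then $\kappa$ extends to a smooth even function and $\tau(a)$ is smooth.
\end{proposition}

\begin{proof}
Join two spheres with affine coordinates $X,Y$ at $X=Y=0$. Mark the points $X_1,X_2,\infty$ and $Y_1,Y_2,\infty$, where the $X_i,Y_i$ are generic and of modulus greater than $2$. Moving one finite marked point on each sphere is a good complex deformation. It is realized on a fixed marked surface by diffeomorphisms which are translations near the moving point and the identity near the other marked points and on the disk of radius $2$. Plumbing by $XY=\tau$ gives the sphere with the marked points
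$$X_1,\ X_2,\ \infty,\ \tau/Y_1,\ \tau/Y_2,\ 0.$$
Let family I move $X_2$ and $Y_2$, and let family II move $X_1$ and $Y_2$. The map $X\mapsto e^{-c}X$ takes the member of I with data $(e^cX_2,\tau)$ to the member of II with data $(e^{-c}X_1,e^{-c}\tau)$. Hence the solution $a'$ of $\tau(a')=e^{-c}\tau(a)$ is smooth in $(c,a)$. Its derivative in the real direction at $c=0$ is $-\kappa(|a|)a/2\pi$. Restricting to real $a$, we see that $\kappa$ is smooth and even.

Let family III be family I with the disk coordinate $Y/(1+\epsilon Y)$ in place of $Y$, for a small $\epsilon\neq0$. This translates the last three marked points by $\epsilon\tau$. The affine map which fixes $X_1$ and sends $\epsilon\tau$ to $0$ leads back to family I, with the second marked point
$$X_1(X_2-\epsilon\tau)/(X_1-\epsilon\tau).$$
By assumption this is smooth in $a$. It is an invertible M\"obius function of $\tau$, because $X_1\ne X_2$. Hence $\tau(a)$ is smooth.
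\end{proof}

\subsection{Sc-smoothness of Linear Families}
\begin{lemma}\label{criterion}
Let $L(p):X_0\to Y_0$ be bounded operators between sc-Banach spaces, parametrized by an open subset of $\R^N$. Let $\mathcal D\subset X_\infty$ be a subspace which is dense on every level. Suppose that for $h\in\mathcal D$ the map $p\mapsto L(p)h$ is smooth into every $Y_m$, and that
$$\|D_p^lL(p)h\|_m\le C_{m,l}\|h\|_{m+l}$$
locally uniformly in $p$. Then $(p,h)\mapsto L(p)h$ is sc-smooth.
\end{lemma}

\begin{proof}
By approximation, $p\mapsto L(p)h\in Y_m$ is of class $C^l$ for $h\in X_{m+l}$, and its $l$-th derivative is jointly continuous in $(p,h)$. Hence the map
$$(p,\dot p,h,\dot h)\mapsto\bigl(L(p)h,\ D_pL(p)[\dot p]h+L(p)\dot h\bigr)$$
is sc$^0$ into $Y^1\oplus Y$, where $(h,\dot h)\in X^1\oplus X$. It is the tangent map, because $\|(L(p+\dot p)-L(p))\dot h\|_0\le C|\dot p|\,\|\dot h\|_1$. It is again a family of linear operators, with the parameter $(p,\dot p)$, and it satisfies the hypotheses of the lemma. The assertion follows by induction.
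\end{proof}

For the rest of this section we assume (A) or (B). The parameter is $p=(a,w)$, with $a$ in a small disk and $w$ in an open subset of a Euclidean space. A {\bf symbol} is a smooth function $f(p,s,t)$ on a half-cylinder such that, for all rates $\mu$ and all $j,l\geq 0$,
$$|D_p^lD_{s,t}^jf|\le Ce^{2l\mu s}$$
locally uniformly in $p$. Symbols form an algebra which is closed under $\partial_s$ and $\partial_t$. A {\bf cut-off} is a smooth function $\chi$ on $\R$ whose derivative has compact support. We write $\chi_a(s)=\chi(s-R/2)$ and $\chi_0=\chi(-\infty)$.

\begin{lemma}\label{symbols}
For every cut-off $\chi$, the function $\chi_a$ is a symbol. If $\chi(+\infty)=0$ and $A(w,x)$ is smooth near $x=0$, then $\chi_a(s)A(w,\tau e^{2\pi(s+it)})$ is a symbol for small $a$.
\end{lemma}

\begin{proof}
On a bounded range of $s$ the function $\chi_a$ is constant for small $a$, and $\tau$ is smooth. So both functions are smooth. For $l\ge1$, the derivative $D_a^l\chi_a$ is supported where $|s-R/2|\le C$. By Lemma \ref{profile}, it and its $s$-derivatives are $O(e^{l\mu R})=O(e^{2l\mu s})$. The same lemma gives $|D_a^l\tau|\le C\min(1,e^{(l\mu-2\pi)R})$. Using the first bound if $l\mu\ge2\pi$ and the second otherwise, we find
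$$|D_a^l\tau|\,e^{2\pi s}\le Ce^{l\mu s}\qquad(0\le s\le R).$$
The second claim now follows from the chain rule.
\end{proof}

Let $\mathcal H$ be any of the scales $H^{3+m,\delta_m}$, $H^{2+m,\delta_m}$ and $H^{3+m,\delta_{m+1}}$ on a half-cylinder. We write its level $m$ as $H^{k+m,\epsilon_m}$. The weights enter only through the following consequence of (A) or (B):
\begin{equation}\label{gap}
\text{for all $m,l\ge0$ there is a rate $\mu$ with }\ \epsilon_m+2l\mu\le\epsilon_{m+l}.
\end{equation}
Put $[h]_a=\int_{S^1}h(R/2,t)\,dt$ and $[h]_0=0$.

\begin{proposition}\label{elementary}
The following expressions are sc-smooth functions of $(p,h)$, where $h\in\mathcal H$.
\begin{itemize}
\item[(i)] $fh$, for a symbol $f$.
\item[(ii)] $h\circ({\rm id}+f)$, for an $\R^2$-valued symbol $f$ with $|D_{s,t}f|\le\frac12$ such that ${\rm id}+f$ maps into the domain of $h$.
\item[(iii)] $\chi_a(s)\,h(R-s,\vartheta-t)$, for a compactly supported $\chi$. At $a=0$ this is defined to be $0$.
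\item[(iv)] The constant $[h]_a$, and $[h]_a\,\chi_a$ for a cut-off with $\chi(+\infty)=0$.
\end{itemize}
Apart from the constant in {\rm(iv)}, they take values in $\mathcal H$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{criterion}, with $\mathcal D$ the smooth functions of compact support. For $h\in\mathcal D$ the four expressions are smooth in $(p,s,t)$ and have locally uniformly compact supports; those in (iii) and (iv) vanish for small $a$. Fix $m,l$ and choose $\mu$ by \eqref{gap}.

In (ii), the map ${\rm id}+f$ is injective, moves points a bounded distance, and has Jacobian at least $\frac14$. The $l$-th derivative in $p$ is a sum of terms $g\cdot(D^jh)\circ({\rm id}+f)$ with $j\le l$, where $g$ and its $(s,t)$-derivatives are $O(e^{2l\mu s})$. By a change of variables, its norm on level $m$ is at most $C\|h\|_{m+l}$. Case (i) is the same without the change of variables.

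In (iii), the $l$-th derivative is a sum of terms
$$O(e^{l\mu R})\,\chi^{(i)}(s-R/2)\,(D^jh)(R-s,\vartheta-t),\qquad j\le l.$$
Both $s$ and $R-s$ are within a constant of $R/2$ on the support. So the norm on level $m$ is at most $Ce^{l\mu R}e^{(\epsilon_m-\epsilon_{m+l})R/2}\|h\|_{m+l}\le C\|h\|_{m+l}$.

In (iv), the Sobolev embedding gives $|D_a^j[h]_a|\le Ce^{j\mu R-\epsilon_{m+l}R/2}\|h\|_{m+l}$ for $j\le l$. Since $\epsilon_m>0$, we also have $\|D_a^j\chi_a\|_m\le Ce^{j\mu R+\epsilon_mR/2}$. The Leibniz rule and \eqref{gap} finish the proof.
\end{proof}

\subsection{Gluings}\label{gluings}
We use positive polar coordinates on both branches, $x_\pm=e^{-2\pi\zeta_\pm}$ with $\zeta_\pm=s_\pm+it_\pm$. On $Z_a$ they satisfy $\zeta_++\zeta_-=R+i\vartheta$. The space $E$ consists of the pairs $h=(h^+,h^-)=c+(r^+,r^-)$, where $c$ is a constant vector and $r^\pm\in H^{3+m,\delta_m}$ on level $m$. The space $F$ consists of pairs in $H^{2+m,\delta_m}$ on level $m$, and $F^0=F$, $(F^1)_m=F_{m+1}$.

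Fix a cut-off $\beta$ with $\beta(s)+\beta(-s)=1$, $\beta=1$ on $(-\infty,-1]$, and $\beta'<0$ on $(-1,1)$. Put $\gamma_a=\beta_a^2+(1-\beta_a)^2$. The gluing of a pair in $E$ or $F$ is
$$\oplus_ah=\beta_a(s_+)h^+(\zeta_+)+\beta_a(s_-)h^-(\zeta_-).$$
For a function $g$ on $Z_a$ with mean value $[g]$ over the middle circle, put
$$(\Lambda_ag)^\pm=[g]+\frac{\beta_a}{\gamma_a}(s_\pm)\,(g-[g]),\qquad(\wh\Lambda_ag)^\pm=\frac{\beta_a}{\gamma_a}(s_\pm)\,g.$$
For $a=0$ these three operators are the identity. By the formulae in \cite[\S2.4]{HWZ}, the splicing projections on $E$ and $F$ are $\pi_a=\Lambda_a\oplus_a$ and $\wh\pi_a=\wh\Lambda_a\oplus_a$.

\begin{proposition}\label{splicing}
The projection $\pi_a$ is sc-smooth on $E$, and $\wh\pi_a$ is sc-smooth on $F$ and on $F^1$, jointly with $a$.
\end{proposition}

\begin{proof}
We have $\pi_a(c+r)=c+\pi_ar$ and $[\oplus_ar]=\frac12([r^+]_a+[r^-]_a)$. Moreover,
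$$\frac{\beta_a}{\gamma_a}\oplus_ar=\frac{\beta_a^2}{\gamma_a}\,r^++\frac{\beta_a(1-\beta_a)}{\gamma_a}\,r^-(R-s,\vartheta-t)$$
in the coordinate $\zeta_+$, and symmetrically in $\zeta_-$. All terms are covered by Proposition \ref{elementary}.
\end{proof}

We now consider functions $g_q$ on $Z_{a(q)}$, where $q$ varies near a point $q_0$ of an sc-Banach space and $a(q)$ is sc-smooth. For $X\in\{E,F,F^1\}$ we call $g$ an {\bf $X$-family} if $g_q=\oplus_{a(q)}h(q)$ for an sc-smooth germ $h$ with values in $X$. By Proposition \ref{splicing}, $\Lambda_ag$ (for $X=E$) or $\wh\Lambda_ag$ (for $X=F^i$) is then sc-smooth.

Every point of the glued surface at $q_0$, other than a node, has a neighborhood which is identified with a fixed domain for all nearby $q$. In a neck we use $\zeta_+$ or $\zeta_-$ for this purpose. A family is {\bf smooth off the nodes} if its restrictions to such domains are sc-smooth into the unweighted Sobolev scale of the same regularity as $X$. This property is preserved by composition with smooth maps of the target, by products, and by composition with smooth finite-dimensional families of embeddings of the domain \cite[\S2.6]{HWZ}.

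Every $X$-family is smooth off the nodes. For the converse we use the obvious fact that
\begin{equation}\label{agree}
\text{if $h^\pm=g$ on $\{s_\pm\le R/2+1\}$, then $\oplus_ah=g$ for every choice of $\beta$.}
\end{equation}
Let $g$ be smooth off the nodes. If $a(q_0)\ne0$, then multiplying $g$ by fixed cut-offs and using \eqref{agree} shows that $g$ is an $X$-family. If $a(q_0)=0$, a fixed partition of unity shows that $g$ is an $X$-family as soon as its restriction to some sub-neck $\{s_\pm\ge s_0\}$ is one.

\begin{proposition}\label{families}
The notion of an $X$-family does not depend on $\beta$. Moreover, the following holds.
\begin{itemize}
\item[(1)] If $g$ is an $E$-family and $\Psi$ is a smooth map, then $\Psi\circ g$ is an $E$-family, and $\partial_sg$ and $\partial_tg$ are $F$-families.
\item[(2)] The product of an $E$-family and an $F^i$-family is an $F^i$-family, for $i=0,1$.
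\item[(3)] Let $a(q_0)=0$ and let $\phi$ be given by \eqref{neckmap}, with $w$ depending sc-smoothly on $q$. If $g$ is an $X$-family on $Z_a$, then $g\circ\phi$ is an $X$-family on a sub-neck of $Z_{a'}$. For $X=F^i$, so are its products with the real and imaginary parts of $d\zeta_+/d\zeta_+'$.
\end{itemize}
\end{proposition}

\begin{proof}
By the preceding remarks we may assume $a(q_0)=0$. Let $g=\oplus_a(c+r)$, where $c=0$ if $X=F^i$. For a fixed $L\ge2$ define
$$\wt h^\pm=c+\beta(s_\pm-R/2-L-1)\oplus_ar .$$
By Proposition \ref{elementary} (i) and (iii), $\wt h$ is sc-smooth near $q_0$ with values in $X$. It agrees with $g$ on $\{s_\pm\le R/2+L\}$. In view of \eqref{agree}, this proves the independence of $\beta$. It also reduces (1) and (2) to the same operations on $\wt h$. These are classically smooth on every level, hence sc-smooth. Indeed, multiplication $H^{3+m}\times H^{2+m+i,\epsilon}\to H^{2+m+i,\epsilon}$ is bounded for every weight $\epsilon$, and $\Psi(c+r)=\Psi(c)+\bigl(\int_0^1D\Psi(c+\theta r)\,d\theta\bigr)r$.

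For (3), the parameter $a'$ is sc-smooth by Lemma \ref{profile} (3), and $R-R'$ is bounded. With $x=e^{-2\pi\zeta}$, define on the half-cylinder $\{s\ge s_0\}$
$$\phi^\pm(\zeta)=\zeta-\frac1{2\pi}\Bigl(c_\pm+A_\pm(x)-\beta(s-R'/2-2)\,A_\mp(\tau'/x)\Bigr).$$
By Lemma \ref{symbols}, $\phi^\pm-{\rm id}$ is a symbol in the parameter $(a',w)$. If $s_0$ is large and $a'$ is small, it satisfies the hypotheses of Proposition \ref{elementary} (ii). On $\{s_0\le s'_\pm\le R'/2+1\}$ the map $\phi^\pm$ agrees with $\phi$, and it sends this set into $\{s_\pm\le R/2+L\}$ if $L$ is large. Therefore
$$g\circ\phi=\oplus_{a'}(\wt h^+\circ\phi^+,\ \wt h^-\circ\phi^-)$$
on the sub-neck. On the same sets $d\zeta_+/d\zeta_+'=d\zeta_-/d\zeta_-'$ equals the symbol $\partial_s\phi^\pm$, so the last claim follows from Proposition \ref{elementary} (i).
\end{proof}

\section{The Polyfold Structures}\label{structures}

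For every profile, $a\mapsto\tau(a)$ is a homeomorphism. The following results of \cite[Chapter 3]{HWZ} concern only level $0$ and therefore hold for every pair $(\varphi,\delta)$:
\begin{itemize}
\item[$\bullet$] the families \eqref{chart} cover $Z$ and define a second countable metrizable topology on it;
\item[$\bullet$] each isomorphism between members of two families extends to a unique continuous transition germ;
\item[$\bullet$] the resulting groupoid is proper.
\end{itemize}
If some weights exceed $2\pi$, we need centers with faster decay. We obtain them by multiplying $\psi\circ u$ by $\beta(s-L)$ on all the nodal disks, where $\psi$ is the chart of $Q$ centered at the image of the node. This respects the automorphisms of $u$, converges to $u$ on level $0$ as $L\to\infty$, and makes $u$ constant near the nodes.

Once the splicings and the transition germs are sc-smooth, the constructions of \cite[\S\S3.2, 3.5]{HWZ} turn this groupoid into an ep-groupoid. They also show that different choices give equivalent polyfold structures. To prove Theorem \ref{main}, it thus remains to decide which pairs are admissible.

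\subsection{Compatibility of Good Uniformizers}
Assume (A) or (B). The projections belonging to the different nodes commute, and each is sc-smooth by Proposition \ref{splicing}. We show that the transition germ $q\mapsto q'=(a',v',\eta')$ defined by an isomorphism $\phi_0$ at $q_0$ is sc-smooth. We follow its description in \cite[\S3.1]{HWZ}.

On each neck the metric of $Q$ is Euclidean in a chart $\psi$, so that
$$\psi\circ u_q=\oplus_a(\psi\circ u+T\psi\,\eta).$$
This is an $E$-family. In particular, $u_q$ is smooth off the nodes. For each $z'\in\Sigma'$, the map $u_q$ meets the constraint submanifold belonging to $z'$ transversally in a single point near $\phi_0(z')$. These points form a set $\Theta(q)$, which depends sc-smoothly on $q$ by the transversal constraint construction of \cite[\S2.6]{HWZ}.

By Lemma \ref{profile} (2), $w=(\tau(a),v,\Theta(q))$ is sc-smooth. By (DM), so are $\tau'$ and $v'$. Where $\tau'(q_0)\ne0$, the parameter $a'$ is a smooth function of $\tau'$. At a node it is sc-smooth by Lemma \ref{normal} and Lemma \ref{profile} (3).

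The section $\eta'$ is determined by $u'_{q'}=u_q\circ\phi_w$ and $\pi_{a'}\eta'=\eta'$. The family $u_q\circ\phi_w$ is smooth off the nodes. Hence so is $\eta'=(\exp'_{u'})^{-1}(u_q\circ\phi_w)$, on the complement of the nodal disks and near their boundaries. On a pair of nodal disks,
$$T\psi'\,\eta'=\Lambda_{a'}\bigl(\psi'\circ u_q\circ\phi_w-\oplus_{a'}(\psi'\circ u')\bigr).$$
The argument of $\Lambda_{a'}$ is an $E$-family. If $a'(q_0)\ne0$, this is because it is smooth off the nodes. If $a'(q_0)=0$, we write
$$\psi'\circ u_q\circ\phi_w=(\psi'\circ\psi^{-1})\circ(\psi\circ u_q)\circ\phi_w$$
on a sub-neck and apply Proposition \ref{families} (1) and (3). Thus $\eta'$ is sc-smooth, and $(\varphi,\delta)$ is admissible.

\subsection{Necessity of the Conditions}
Assume that $(\varphi,\delta)$ is admissible. Consider families centered at a constant map on a stable curve of genus zero with six marked points. On the set $\eta=0$, their transition germs are those of $\Mb_{0,6}$. By Proposition \ref{DMnec} and Lemma \ref{profile} (2), $\kappa$ is smooth and even, and either $\lambda=0$ or $2\pi/\lambda$ is an odd integer.

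Let $\lambda>0$. Since $\pi$ is of class sc$^1$, the expression $D_a\pi_a[\dot a]h\in E_m$ is continuous in $(a,\dot a,h)$ for $h\in E_{m+1}$. It is bilinear in $(\dot a,h)$, so for small $a$
$$\|\partial_r\pi_ah\|_m\le C\|h\|_{m+1},\qquad r=|a|.$$
Fix a bump function $b\ne0$ supported in $(-1,1)$ and a vector $e\ne0$. Take $h^-=0$ and $h^+=b(s-R_0/2)\cos(2\pi t)\,e$. All averages vanish, so $(\pi_ah)^+=(\beta_a^2/\gamma_a)h^+$. The function $\beta^2/(\beta^2+(1-\beta)^2)$ has nonzero derivative on $(-1,1)$. At $R=R_0$ the inequality therefore gives
$$|\varphi'(r)|\,e^{\delta_mR_0/2}\le Ce^{\delta_{m+1}R_0/2}.$$
Since $|\varphi'|\asymp e^{\lambda R_0}$ and $R_0$ is arbitrarily large, we find $\delta_{m+1}-\delta_m\ge2\lambda$. This completes the proof of Theorem \ref{main}.\qed

\subsection{The Polyfold Structure of the Bundle $W\to Z$}\label{bundle}
Let $(\varphi,\delta)$ be admissible. In the bundle charts of \cite[\S3.6]{HWZ}, a $(0,1)$-form $\Xi$ along $u_q$ is represented by a form $\xi$ along $u$ with $\wh\pi_a\xi=\xi$. Outside the necks, $\Xi$ and $\xi$ differ by an invertible linear map which is a smooth function of the point, of $v$ and of $\eta$. On a neck we identify $\xi$ with its pair of coefficients in $F$, and then
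\begin{equation}\label{Xi}
T\psi\,\Xi(\partial_s)=\Gamma\bigl(\psi\circ u_q,\ \oplus_a(\psi\circ u)\bigr)\oplus_a\xi .
\end{equation}
Here $\Gamma$ is a smooth invertible matrix function, given by parallel transport.

By Proposition \ref{splicing}, $\wh\pi$ is a strong bundle retraction. Let $i\in\{0,1\}$ and $\xi\in F^i$. By Proposition \ref{families}, the expression \eqref{Xi} is an $F^i$-family in $(q,\xi)$. The transition map is $\Xi'=\Xi\circ T\phi_w$, and it is smooth off the nodes. Near a node, put $\nu=d\zeta_+/d\zeta'_+$. Anti-linearity gives
$$\Xi'(\partial_{s'})=\bigl({\rm Re}\,\nu-{\rm Im}\,\nu\;J(u'_{q'})\bigr)\bigl(\Xi(\partial_s)\circ\phi_w\bigr),$$
which is an $F^i$-family by Proposition \ref{families}. We recover $\xi'$ by multiplying with the inverse of $\Gamma'$ and applying $\wh\Lambda_{a'}$. Hence $\xi'$ is sc-smooth for both values of $i$. The transition maps are therefore strong bundle maps, and the formal part of \cite[\S3.6]{HWZ} makes $W\to Z$ a strong polyfold bundle.

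The evaluation maps are the values of $\exp_u\eta$ at fixed points, so they are sc-smooth. The forgetful map is the smooth map $(a,v,\eta)\mapsto(\tau(a),v)$, followed by the classical smooth map which forgets the stabilizing points.

\section{The Nonlinear Cauchy--Riemann Operator}

\subsection{Sc-smoothness and the Fredholm Property}\label{fredholm}
On a neck put $g=\psi\circ u_q$ and $g_0=\oplus_a(\psi\circ u)$. By \eqref{Xi}, the section $\db_J$ is represented there by
\begin{equation}\label{CR}
\xi_1=\wh\Lambda_a\Bigl(\tfrac12\Gamma(g,g_0)^{-1}\bigl(\partial_sg+J(g)\partial_tg\bigr)\Bigr).
\end{equation}
This is sc-smooth by Proposition \ref{families}. Outside the necks the section is classically smooth on every level. Thus $\db_J$ is sc-smooth for every admissible pair.

Suppose that some weight is at least $2\pi$, and choose $m$ with $\delta_m<2\pi\le\delta_{m+1}$. On the domain used in Proposition \ref{DMnec}, take a map $u$ into a coordinate ball of $Q$ as follows. It is constant on the second sphere, smooth on the first, and equal to an embedded $J$-holomorphic disk near the node; such disks exist by \cite{NW}. This is a stable map whose distance from its nodal value is comparable to $e^{-2\pi s}$. Hence it lies on level $m$ but not on level $m+1$. However, $\db_Ju$ is smooth and vanishes near the node, so it lies on the bi-level $(m,m+1)$. The section is not regularizing, and therefore not Fredholm.

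Now let $\delta_m<2\pi$ for all $m$. This excludes (B). The regularizing property and component-properness are statements about the levels and the topology of $Z$ and $W$. They do not involve the profile and are proved in \cite[Chapter 4]{HWZ}.

Center a chart at a given smooth point. The filled section ${\bf f}(a,v,\eta)$ of \cite[\S4.2]{HWZ} is defined without the condition $\pi_a\eta=\eta$. On a neck it equals $\xi_1+\xi_2$. Here, with $T\psi\,\eta=c+r$ and $\mathrm{av}=[\oplus_ar]$,
\begin{gather*}
\xi_2^+=-\frac{1-\beta_a}{\gamma_a}\,G,\qquad \xi_2^-=\frac{\beta_a}{\gamma_a}\,G,\\
G=(\partial_s+J(0)\partial_t)\Bigl(-(1-\beta_a)(r^+-\mathrm{av})+\beta_a\bigl(r^-(R-s,\vartheta-t)-\mathrm{av}\bigr)\Bigr),
\end{gather*}
all written in the coordinate $\zeta_+$, and $\xi_2=0$ for $a=0$. Expanding the derivatives, we see that $\xi_2$ is a sum of expressions of the types (i), (iii) and (iv) in Proposition \ref{elementary}, applied to $r$ and its first derivatives. Hence ${\bf f}$ is sc-smooth.

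The first two axioms of a filling are pointwise statements and do not involve the profile. The third is vacuous, since the derivative of the retraction at the center and the projection $\wh\pi_0$ are both the identity.

For the exponential profile, the following properties are established near the origin in \cite[\S\S4.5, 4.6]{HWZ}.
\begin{itemize}
\item[(F1)] At smooth points, $D_\eta{\bf f}$ is sc-Fredholm of constant index.
\item[(F2)] Let $(a_j,v_j,\eta_j)$ converge, with $\eta_j$ in a finite-dimensional space of smooth sections, and let $h_j$ be bounded on level $m$. Suppose that $D_\eta{\bf f}(a_j,v_j,\eta_j)h_j$ is the sum of a null sequence on level $m$ and a bounded sequence on level $m+1$. Then a subsequence of $h_j$ converges on level $m$.
\item[(F3)] The operator norm of $D_\eta{\bf f}(a,v,\eta)-D_\eta{\bf f}(a,v,0)$ on level $m$ tends to $0$ as $(a,v,\eta)\to0$ on level $m$.
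\end{itemize}
The argument of \cite[\S4.5]{HWZ}, summarized in the last proposition there, shows that for an sc-smooth map with (F1)--(F3) the germ of ${\bf f}-{\bf f}(0)$ is conjugate to a basic germ.

Our filled section differs from that of the exponential profile by a homeomorphism in the variable $a$. Since (F1)--(F3) contain no derivative in $a$, they hold for it as well. Thus $\db_J$ is Fredholm, and its index is the one computed in \cite[Theorem 1.11]{HWZ}.

The natural orientation of \cite[\S5.12]{HWZ} is first defined in the un-noded charts, where there is no profile. Its extension to the noded curves uses only that the charts are simply connected and that the noded curves have codimension two. This remains true here, and Theorem \ref{fred} is proved.\qed

\subsection{Independence of the Profile}\label{invariants}
We prove Theorem \ref{GW}. Condition (A) is convex in $\kappa$. We can therefore join the functions $\kappa_0,\kappa_1$ of two profiles by convex combinations $\kappa_\sigma$, which are smooth in $\sigma\in[0,1]$ and constant near the end points. Put
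$$\rho_\sigma(r)=r\kappa_\sigma(r),\qquad\varphi_\sigma(r)=\int_r^1\frac{dr'}{\rho_\sigma(r')}.$$
We claim that Lemma \ref{profile} holds with derivatives in $(\sigma,a)$. Indeed, $|\rho_\sigma'|\le Cr^2$ uniformly in $\sigma$, so the bound $1/\rho_\sigma\le C_\epsilon e^{\epsilon R}$ is uniform. For $j\ge1$, the derivative $\partial_r^j\partial_\sigma^k\varphi_\sigma$ is a smooth function divided by $\rho_\sigma^{j+k}$. The case $j=0$ follows by integrating over $[r,1]$. This gives (1) and (2), and (3) holds because the vector field is smooth in $(\sigma,a)$.

The proofs of sc-smoothness above use the profile only through Lemma \ref{profile}. They therefore apply with $\sigma$ as an additional parameter. Properties (F1)--(F3) persist, since $D_\eta{\bf f}$ depends on $(\sigma,a)$ only through $\tau$. We obtain a polyfold structure on $[0,1]\times Z$, a strong bundle, and an oriented component-proper Fredholm section. Near the boundary these are products with the structures belonging to $\varphi_0$ and $\varphi_1$.

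By \cite[\S4]{HWZ3}, such a section has arbitrarily small multivalued perturbations in general position. The solution set in each component is then a compact oriented weighted branched suborbifold. Its boundary consists of perturbed solution sets for $\varphi_1$ and, with the opposite orientation, for $\varphi_0$. The integrands which define the invariants are pull-backs of closed forms under the evaluation and forgetful maps, and these maps are sc-smooth on $[0,1]\times Z$. By Stokes' theorem \cite{HWZint}, the two integrals agree.\qed

\subsection{Pseudoholomorphic Necks}\label{necks}
Theorem \ref{flat} rests on an asymptotic formula. It says that the two $J$-holomorphic disks which approximate the ends of a long neck miss each other by an amount which is not smooth in $\tau$.

\begin{proposition}\label{gapformula}
For every degeneration of class $C^k$, $k\geq1$, there is a $C^k$ function $d(\sigma)$, with values in the tangent space at the image of the node, such that
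$$d=\tfrac12\,\ov\tau\,\log\frac1{|\tau|}\;N_J(V_+,V_-)+o\Bigl(|\tau|\log\frac1{|\tau|}\Bigr)$$
as $\sigma\to0$ through values with $\tau(\sigma)\ne0$.
\end{proposition}

\begin{proof}
{\bf Step 1: coordinates.} Choose coordinates $z\in\C^n$ centered at the image of the node, with $J(0)=i$. The $(1,0)$-forms are spanned by the components of $dz-B(z)\,d\ov z$, for a smooth matrix function $B$ with $B(0)=0$. A map is $J$-holomorphic if and only if
$$\db u=\mathcal B(u):=B(u)\,\ov{\partial u}.$$
To first order at $0$ we have $JX=iX-2iB\ov X$. Put $b(V)=\sum_j\ov{V^j}\,\partial_{\ov z_j}B(0)$. Evaluating $N_J$ on constant vector fields gives, at $0$,
\begin{equation}\label{Nij}
N_J(X,Y)=-4\bigl(b(X)\ov Y-b(Y)\ov X\bigr).
\end{equation}

Restricting to $|x_\pm|\le\rho$ and rescaling replaces $\tau$ by $\tau/\rho^2$ and $V_\pm$ by $\rho V_\pm$. This does not affect the claim. We may thus assume that $|u_\sigma|\le\varepsilon$ for small $\sigma$, and that the branches of $u_0$ are $\varepsilon$-small in $C^2$. Here $\varepsilon$ is as small as we wish, and the constants $C$ below do not depend on it.

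{\bf Step 2: two disks.} Let $P$ be the projection onto the non-negative Fourier modes on the boundary of the unit disk. The map
$$v\mapsto\bigl(\db v-\mathcal B(v),\ P(v|_{\partial})\bigr)$$
from $C^{1,1/2}$ to $C^{0,1/2}\times PC^{1,1/2}(S^1)$ is smooth near $0$. Its derivative $(\db,P)$ at $0$ is an isomorphism, as in the construction of \cite{NW}. By the inverse function theorem there are unique small $J$-holomorphic disks $u^\pm(x_\pm)$ such that $Pu^\pm=Pu_\sigma$ on the circles $|x_\pm|=1$. They are $C^k$ in $\sigma$, they have $C^1$-norm at most $C\varepsilon$, and for $\sigma=0$ they are the branches of $u_0$. Put
$$p_\pm=u^\pm(0),\qquad d=p_+-p_-.$$
Then $d$ is of class $C^k$, and $p_\pm\to0$ as $\sigma\to0$.

{\bf Step 3: comparison.} Write $u=u_\sigma$, and let $\partial,\db$ refer to $\zeta_+=s+it\in[0,R]\times S^1$. Put
$$\wt u=(u^+-p_+)+(u^--p_-)+p_+-\frac sR\,d,\qquad h=u-\wt u,\qquad\Omega=|\tau|+\frac{|d|}R .$$
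At $s=0$ we have $h=(u-u^+)-(u^--p_-)$ and $|x_-|=|\tau|$. Hence $Ph=O(|\tau|)$ in $H^1(S^1)$. The same holds at $s=R$, with the modes counted in $x_-$. In particular, the means of $h$ over both ends are $O(|\tau|)$. The equation for $h$ is
\begin{equation}\label{heq}
\db h=\bigl(\mathcal B(u)-\mathcal B(\wt u)\bigr)+I_++I_--B(\wt u)\frac{\ov d}{2R}+\frac d{2R},
\end{equation}
where $I_\pm=(B(\wt u)-B(u^\pm))\,\ov{\partial u^\pm}$. Since $\wt u-u^\pm=(u^\mp-p_\mp)\mp s_\pm d/R$ and $|\partial u^\pm|\le C|x_\pm|$, we have
\begin{equation}\label{Ibound}
|I_\pm|\le C\bigl(|\tau|+s_\pm e^{-2\pi s_\pm}|d|/R\bigr).
\end{equation}

Let $\|\cdot\|_*$ be the supremum of the $L^2$-norms over sub-cylinders of length one. Put $M=\|Dh\|_*$ and $s_*=\min(s,R-s)$. By the Poincar\'e inequality and the bound on the means at the ends, the $L^2$-norm of $h$ on a unit cylinder at $s$ is at most $C(|\tau|+(1+s_*)M)$. Moreover, $|\partial\wt u|\le C\varepsilon e^{-2\pi s_*}+|d|/R$ and
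$$\mathcal B(u)-\mathcal B(\wt u)=B(u)\,\ov{\partial h}+(B(u)-B(\wt u))\,\ov{\partial\wt u}.$$
Therefore the $L^2$-norm of $\mathcal B(u)-\mathcal B(\wt u)$ on that unit cylinder is at most
\begin{equation}\label{local}
C\bigl(\sup|u|+\varepsilon e^{-\pi s_*}+|d|\bigr)(M+|\tau|),
\end{equation}
where the supremum is taken over the same cylinder. Lemma \ref{linear} in the appendix now gives $M\le C(\varepsilon+|d|)(M+|\tau|)+C\Omega$. For small $\varepsilon$ and $\sigma$ we conclude that $M\le C\Omega$.

{\bf Step 4: integration.} We integrate \eqref{heq} over the neck. The left-hand side gives half the difference of the means of $h$ over the ends, which is $O(|\tau|)$. The last term gives $d/2$.

By the continuity of the family at the node, the sum of $\sup|u|$ over the unit cylinders is $o(R)$. Hence, by \eqref{local}, the first term contributes $o(R\Omega)$. Since the integral of $|\wt u|$ is $o(R)$, the term containing $B(\wt u)$ contributes $o(|d|)$.

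It remains to integrate $I_\pm$. On $L\le s\le R-L$ we have
$$u^\pm-p_\pm=x_\pm(V_\pm+o(1)),\qquad\partial u^\pm=\mp2\pi x_\pm(V_\pm+o(1)),$$
where $o(1)$ tends to $0$ as $L\to\infty$ and $\sigma\to0$. Both $\wt u$ and $u^\pm$ are $o(1)$ there. Thus
$$I_\pm=\mp2\pi\,DB(0)[x_\mp V_\mp]\;\ov{x_\pm V_\pm}+o(|\tau|)+O\bigl(s_\pm e^{-2\pi s_\pm}|d|/R\bigr).$$
The function $x_\mp\ov{x_\pm}$ has mean zero on every circle, while $\ov{x_+x_-}=\ov\tau$. So the mean of the leading term is $\mp2\pi\ov\tau\,b(V_\mp)\ov{V_\pm}$. The two remaining pieces of length $L$ are controlled by \eqref{Ibound}. Using \eqref{Nij}, we obtain
$$\iint(I_++I_-)=-\frac\pi2R\,\ov\tau\,N_J(V_+,V_-)+o(R\Omega).$$

Altogether, $d=\pi R\,\ov\tau\,N_J(V_+,V_-)+o(R|\tau|)+o(|d|)$. Since $2\pi R=\log(1/|\tau|)$, the proposition follows.
\end{proof}

\begin{remark}
The formula can be checked on $\C^3$ with the $(1,0)$-forms $dz_1$, $dz_2$ and $dz_3-\ov z_1d\ov z_2+\ov z_2d\ov z_1$. The maps $(x_+,x_-,-2\ov\tau\log|x_+|^2)$ are $J$-holomorphic on $Z(\tau)$. Here $N_J(e_1,e_2)=-8e_3$ and $d=4\ov\tau\log|\tau|\,e_3$.
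\end{remark}

\begin{proof}[Proof of Theorem \ref{flat}]
If $\tau$ is not $o(\sigma^k)$, then $|\tau|\asymp\sigma^j$ for some $1\le j\le k$. Proposition \ref{gapformula} gives $|d|\asymp\sigma^j\log(1/\sigma)$. But by Taylor's theorem, the norm of a $C^k$ function is either $o(\sigma^k)$ or comparable to an integer power of $\sigma$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nogo}]
(1) By Proposition \ref{DMnec}, $\kappa$ is smooth and even. If $\lambda>0$, then Lemma \ref{profile} (2) gives $|\tau|\asymp\sigma^{2\pi/\lambda}$, contradicting Theorem \ref{flat}.

(2) Choose a point $p$ with $N_J(p)\neq0$. By Gromov \cite{G}, there are two $J$-holomorphic lines through $p$ with different tangents. The tensor $N_J$ is skew and complex anti-linear in both arguments. In complex dimension two it is therefore nonzero on the basis $V_+,V_-$. Put two marked points on each line. Near this curve, $\tau$ is a holomorphic coordinate on $\Mb_{0,4}$. A $C^1$ structure with the stated properties would thus contain a degeneration of class $C^1$ with $\tau'(0)\ne0$. This contradicts Theorem \ref{flat}.
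\end{proof}

\section{Appendix: An Estimate on Long Cylinders}

\begin{lemma}\label{linear}
There is a constant $C$ such that, for all $R\ge1$ and all $C^1$ maps $h:[0,R]\times S^1\to\C^n$,
$$\|Dh\|_*\le C\bigl(\|\db h\|_*+\|Ph|_{s=0}\|_{H^1}+\|Ph|_{s=R}\|_{H^1}\bigr).$$
Here $P$ projects onto the non-negative powers of $x_+$ at $s=0$, and onto those of $x_-$ at $s=R$.
\end{lemma}

\begin{proof}
Put $f=2\db h$ and expand in the modes $e^{2\pi ikt}$, so that $h_k'-2\pi kh_k=f_k$. The modes $k<0$ are the positive powers of $x_+$, and for them
$$h_k(s)=e^{2\pi ks}h_k(0)+\int_0^se^{2\pi k(s-s')}f_k(s')\,ds'.$$
For $k>0$ we integrate in the same way from $s=R$. The contribution of the boundary terms to $\partial_th$ is bounded in $L^2$ by the two $H^1$-norms.

The remaining part of the $k$-th mode of $\partial_th$ is, up to a factor of modulus one, the convolution of $f_k$ with $2\pi|k|e^{-2\pi|k||s|}$ restricted to a half-line. The $L^1$-norm of this kernel on $\{|s|\ge\ell\}$ is at most $e^{-2\pi\ell}$. By Young's inequality and Parseval's identity, the part of $f$ on one unit cylinder contributes at most $e^{-2\pi\ell}\|f\|_*$ to the $L^2$-norm of $\partial_th$ on a unit cylinder at distance $\ell$. Summing over the unit cylinders bounds $\|\partial_th\|_*$. Finally, $\partial_sh=f-i\partial_th$.
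\end{proof}

\end{document}
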